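\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\cal M}}
\newcommand{\V}{{\cal V}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\begin{document}

\title{\bf Splitting of a high-energy photon into any number of photons in a strong Coulomb field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the amplitudes for the splitting of a high-energy photon into $N$ photons in a Coulomb field, for every $N$ and all helicities, to all orders in $Z\alpha$. Such amplitudes were previously available for $N\le2$. We work in the leading quasiclassical approximation, with transverse momenta much larger than the electron mass. The main tool is a closed expression for the electron Green function in the field of any number of photons of equal helicity. The number of integrations remains bounded as $N$ grows. When all final helicities are opposite to the initial one, the amplitude is a one-fold integral of elementary functions. For $N\ge3$ this amplitude vanishes at coplanar momenta, has no term linear in $Z\alpha$, and has no peak at small momentum transfer.
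\end{abstract}

\section{Introduction}

A photon passing a nucleus of charge $Z|e|$ can turn into $N$ photons through an electron loop. The case $N=1$ is Delbr\"uck scattering and the case $N=2$ is ordinary photon splitting. For heavy nuclei the parameter $\nu=Z\alpha$ is not small ($\alpha=e^2/4\pi$, $\hbar=c=1$), so the interaction with the field has to be summed to all orders. For high-energy Delbr\"uck scattering this was done in \cite{CW,MS}; see also \cite{LMS4}.

For $N=2$ only the Born amplitudes \cite{Born} were known until Lee, Milstein and Strakhovenko \cite{LMS1} solved the problem by the quasiclassical method. At transverse momenta large compared with the electron mass $m$ they obtained three-fold integrals, exact in $\nu$. They later reduced these to two-fold integrals \cite{LMS2} and restored the dependence on $m$ \cite{LMS3}. The predictions were confirmed by experiment \cite{Exp}, and the subject is reviewed in \cite{Rev}. In that method the Green functions are integrated over the position of each photon vertex, region by region, and logarithms of $m$ cancel only in the sum. To our knowledge it has not been carried beyond $N=2$.

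Results for an arbitrary number of photons exist in related problems. These include loops in vacuum \cite{Mah}, loops in a plane wave \cite{ES}, and tree diagrams in the field of an ultrarelativistic source \cite{CEIR}. The loop calculation \cite{IK} in the last of these fields has one final photon.

In this paper we find the massless amplitudes exactly in $\nu$ for all $N$ and all helicities. They are given by eqs.~(\ref{furry}), (\ref{MI}), (\ref{MII}) and (\ref{flip}). Two families, which at $N=2$ exhaust the amplitudes of \cite{LMS1}, are especially simple. For every $N$ the first is the three-fold integral (\ref{one}) and the second is the one-fold integral (\ref{onefold}). For $N\ge3$ the second is also an integral of the Coulomb phase over parallelograms built on the photon momenta, eq.~(\ref{area}).

Several ideas are taken from earlier work. The replacement of the target by a phase screen goes back to \cite{CW,BKS}. Photons of equal helicity form a self-dual field, in which the wave equation is solved by the construction of \cite{Ward}. Equal-helicity wave functions on the light front were studied for gluons in \cite{MoS}. Our treatment of the remaining photons follows the idea of maximally helicity violating (MHV) vertices \cite{CSW,OS}. The Coulomb integral (\ref{B}) is a form of an identity used in \cite{LMS1}, and the integration over circles of constant phase comes from \cite{LMS2}. What is new is the summation of the whole loop in the Coulomb field and the amplitudes that follow from it.

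Section 2 reduces the loop to a one-component problem. Section 3 specifies the kinematics and separates the dependence on the field. The Green function is constructed in Sec.~4 and used in Sec.~5. Complete helicity flip is treated in Sec.~6, and its behavior at small momentum transfer in Sec.~7. Section 8 gives the lowest orders in $\nu$ and the comparison with known amplitudes. The cross section is discussed in Sec.~9.

\section{Transformation of the amplitude}

The initial photon has the label $0$ and moves along the $z$ axis. The final photons have the labels $1,\dots,N$. We write transverse vectors as complex numbers, $a=a_x+ia_y$ and $\bar a=a_x-ia_y$, so that $a\cdot b={\rm Re}\,\bar ab$ and $a\times b={\rm Im}\,\bar ab$. Photon $j$ has the energy $\omega_j$ and the transverse momentum $k_j=\omega_jf_j$, with $f_0=0$. The transverse momentum transfer is $\Delta=\sum k_j$. We put $g=\sqrt2\,e$, $\Omega_0=\omega_0$, and $\Omega_j=-\omega_j$ for $j\ge1$. For a set $Y$ of photons,
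\[
\Omega_Y=\sum_{j\in Y}\Omega_j,\qquad K_Y=\sum_{j\in Y}\Omega_jf_j,\qquad k_Y=\sum_{j\in Y}k_j .
\]

We use the coordinates $\xi=t-z$, $z$, $\rho=x+iy$ and the operators $\hat\eps=i\partial_\xi$, $\hat h=i\partial_z$. A massless particle with energy $\eps$ and small transverse velocity $v=p/\eps$ has the wave function $e^{-i\eps\tau_v}$, where
\[
\tau_v=\xi-v\cdot\rho+|v|^2z/2 .
\]
The wave of photon $j$ is $E_j=a_j\exp(-i\Omega_j\tau_{f_j})$. The quantity $2\pi\delta(\sum\Omega_j)M$ is the coefficient of $a_0a_1\cdots a_N$ in $-i\Tr\ln$ of the Dirac operator, which contains these waves and the potential energy $V=-\nu/r$. At $N=2$ this is the normalization of \cite{LMS1}.

Choose the gauge $A^0+A_z=0$. At small angles the Lorenz condition gives $\Phi\equiv A^0-A_z={\bf f}_j{\bf A}_\perp$ for each wave. Split the Dirac spinor into the eigencomponents $\psi_\pm$ of $\alpha_z$. Then
\[
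(\hat h-V-e\Phi)\psi_+=\Pi\psi_-,\qquad (2\hat\eps-\hat h-V)\psi_-=\Pi\psi_+ ,
\]
where $\Pi=\boldsymbol\sigma_\perp({\bf p}-e{\bf A})_\perp+m\sigma_z$. At high energy $\hat h+V$ is negligible in the second equation. After $\psi_-$ is eliminated, the Dirac operator is replaced by $\hat h-V-e\Phi-\Pi(2\hat\eps)^{-1}\Pi$. At $m=0$ this matrix is diagonal. One of its entries is
\begin{equation}\label{K}
{\cal K}=\hat h-V-e\Phi-(\bar p-e\bar A)\frac1{2\hat\eps}(p-eA),
\end{equation}
and in the other the two brackets are interchanged. Transposition reverses the signs of $p$, $\bar p$, $\hat\eps$ and $\hat h$. The second entry is therefore $-{\cal K}^T$ with $e\to-e$ and $V\to-V$. If $\M$ is the contribution of $-i\Tr\ln{\cal K}$, then
\begin{equation}\label{furry}
M=\M(\nu)+(-1)^{N+1}\M(-\nu),
\end{equation}
in agreement with the Furry theorem.

Let ${\bf e}=(1,i)/\sqrt2$. We say that a photon is of the {\it first kind} if ${\bf A}_\perp={\bf e}E_j$, and of the {\it second kind} if ${\bf A}_\perp={\bf e}^*E_j$. The first kind comprises an initial photon of helicity $+$ and final photons of helicity $-$. Marking the sums by the kind of photon, we have
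\begin{equation}\label{A}
e\bar A=g\sum_{\rm I}E_j,\qquad eA=g\sum_{\rm II}E_j,\qquad
2e\Phi=g\sum_{\rm I}f_jE_j+g\sum_{\rm II}\bar f_jE_j .
\end{equation}
The number of photons of the second kind is denoted by $n$. The reflection $f_j\to\bar f_j$ reverses all helicities, so it is enough to consider $n\le(N+1)/2$. At $N=2$ this leaves $n=0$ and $n=1$.

\section{Kinematics of the process}

We assume that
\begin{equation}\label{kin}
m\ll|k_j|\ll\omega_j,\qquad \omega_i\omega_j|f_i-f_j|^2\gg m^2,\qquad
|\Delta|\gg m,\ |\Delta_z| ,
\end{equation}
where $|\Delta_z|=\sum|k_j|^2/2\omega_j$. Screening is then unimportant. The nucleus is treated as a point, and we keep the leading term in the small ratios.

The photon vertices are spread over a length $1/|\Delta_z|$, whereas the relevant impact parameters are at most of order $1/|\Delta|$. Thus the vertices lie at $|z|\gg|\rho|$. There the potential does not depend on $\rho$, and its effect cancels between the electron and the positron. What remains is the eikonal factor acquired at the plane $z=0$. Up to a constant phase, it is
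\[
U(\rho)=\exp\Big(-i\int V\,dz\Big)=|\rho|^{-2i\nu}
\]
for an electron and $U^{-1}$ for a positron. This is the content of the quasiclassical Green function, eqs.~(7) and (8) of \cite{LMS1}. On either side of the plane a line is described by
\[
G_0=-i\,\Theta_\eps(z-z')\,e^{-i|p|^2(z-z')/2\eps},\qquad
\Theta_\eps(z)=\theta(\eps)\theta(z)-\theta(-\eps)\theta(-z).
\]

Follow the loop along the fermion arrow. The energy $\eps$ rises once, at the absorption of photon $0$, and falls at every emission. A closed line must run in both directions of $z$, so $\eps$ changes sign exactly twice. A loop that feels the field therefore crosses the plane once with $\eps>0$ and once with $\eps<0$. We cut it at these crossings, using $G_0(z,z')=\pm iG_0(z,0)G_0(0,z')$ for $\eps\gtrless0$. The factors $\pm i$ cancel and we obtain
\begin{equation}\label{trace}
\M=i\sum_{J\ni0}\int\frac{d\eps}{2\pi}\,\Tr_\perp\big[G_J\,U^{-1}G_{J'}\,U\big].
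\end{equation}
Here $J$ is the set of photons attached at $z<0$ and $J'$ is its complement. The energy is positive at $U$ and negative at $U^{-1}$.

In (\ref{trace}), $G_J$ is the coefficient of $\prod_{j\in J}a_j$ in ${\cal K}^{-1}$ at $V=0$ and $z=z'=0$. It takes $(\eps,p)$ to $(\eps+\Omega_J,p+K_J)$. Its vertices need not be restricted to a half-space, because a line that starts and ends on the plane and turns only once stays on one side.

\section{Green function}

Let $V=0$ and keep only photons of the first kind, so that $A=0$. For a number $\bar v$ define
\[
L_1=\bar p-\bar v\hat\eps-e\bar A,\qquad L_2=2\hat h-\bar vp-2e\Phi .
\]
By (\ref{A}) we have $[\hat\eps,2\Phi]=[p,\bar A]$, and hence
\begin{equation}\label{lax}
2{\cal K}\hat\eps=L_2\hat\eps-L_1p=\hat\eps L_2-pL_1 .
\end{equation}
Introduce
\[
\Lambda_v=\sum_js_j(v)E_j,\qquad s_j(v)=\frac{g}{\Omega_j(\bar f_j-\bar v)} .
\]
Differentiation gives $[\bar p-\bar v\hat\eps,\Lambda_v]=e\bar A$ and $[2\hat h-\bar vp,\Lambda_v]=2e\Phi$. Thus $L_1$ and $L_2$ annihilate $\phi=\exp(\Lambda_v-i\eps\tau_v)$, and they annihilate $\tilde\phi=1/\phi$ when acting to the left. By (\ref{lax}), ${\cal K}\hat\eps\phi=0$. We now show that the Green function is
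\begin{equation}\label{G}
G(x,x')=-i\int\frac{d\eps\,d^2p}{(2\pi)^3\,\eps}\;\Theta_\eps(z-z')\,[\hat\eps\phi(x)]\,\tilde\phi(x'),\qquad v=p/\eps .
\end{equation}
Only terms of at most first degree in each $a_j$ are kept.

The operator ${\cal K}$ gives a nonzero result only by differentiating $\Theta_\eps$. It produces $\delta(z-z')$ times an equal-$z$ kernel, whose term without photons is the unit operator. Consider the term with a nonempty set $J$, acting on the state $(\eps,p)$. Let $S$ be the set of photons taken from $\tilde\phi$, and put $\eps_S=\eps+\Omega_S$, $p_S=p+K_S$, $v_S=p_S/\eps_S$. This term equals
\begin{equation}\label{compl}
(\eps+\Omega_J)\sum_{S\subset J}\frac{(-1)^{|S|}}{\eps_S}\prod_{j\in J}s_j(v_S).
\end{equation}
Partial fractions in $\bar v_S$ give
\begin{equation}\label{pf}
\frac1{\eps_S}\prod_{j\in J}s_j(v_S)=\sum_{l\in J}\frac{g}{\Omega_l(\eps_S\bar f_l-\bar p_S)}\prod_{j\in J\setminus l}s_j(f_l).
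\end{equation}
The combination $\eps_S\bar f_l-\bar p_S$ is unchanged when $l$ is added to $S$. The terms of (\ref{compl}) therefore cancel in pairs, and ${\cal K}G=1$.

After the Fourier transformation in $z-z'$, each term of (\ref{G}) has one free-particle pole with the Feynman prescription. For generic momenta these poles are distinct. Hence (\ref{G}) obeys the same recursion in $J$ as the perturbation series, with the same rule at every pole, and the two coincide.

At $z=z'=0$, eq.~(\ref{G}) gives the sum (\ref{compl}) with the extra factor $-i\theta(\eps_S)$. Now a pair of terms survives when $\eps_S$ and $\eps_S+\Omega_l$ have opposite signs:
\begin{equation}\label{pole}
G_J=i(\eps+\Omega_J)\sum_{l\in J}\frac g{\omega_l}\sum_{S\subset J\setminus l}(-1)^{|S|}\,
\frac{\theta\big(-\eps_S(\eps_S+\Omega_l)\big)}{\eps_S\bar f_l-\bar p_S}\prod_{j\in J\setminus l}s_j(f_l).
\end{equation}
For any number of photons, $G_J$ is thus a sum of simple poles in $\bar p$. We call $l$ the pole photon.

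On the side $z<0$, where $\eps<0<\eps+\Omega_J$, only $l=0$ contributes. Indeed, for $l\ne0$ the condition $\eps_S>0$ requires $0\in S$. Then $\eps_S+\Omega_l\ge\eps+\Omega_J>0$, and the step function vanishes.

Equations (\ref{G}) and (\ref{pole}) can be read as one rule. A line has a velocity $v$, which in (\ref{pole}) is $f_l$. Each photon of the first kind, other than the pole photon, is attached either to the end of a line with the factor $s_j(v)$, or to its beginning with the factor $-s_j(v)$. The end also carries a factor equal to the energy at that point.

\section{Calculation of the amplitudes $\M_1$ and $\M_2$}

Suppose that a line $(\eps,v)$ ends where a line of velocity $v'$ begins, and that a set $Y$ of photons is attached there. The sum over the two possible attachments of each photon is
\begin{equation}\label{sum}
\sum_{S\subset Y}(\eps+\Omega_S)\prod_{j\in S}s_j(v)\prod_{j\in Y\setminus S}[-s_j(v')]=-\bar P\,T_Y(v,v'),
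\end{equation}
where $P=(\eps+\Omega_Y)v'-\eps v-K_Y$ is the additional momentum received at the junction, and
\begin{equation}\label{T}
T_Y(v,v')=\frac1{\bar v-\bar v'}\prod_{j\in Y}\frac{g\,(\bar v-\bar v')}{\Omega_j(\bar f_j-\bar v)(\bar f_j-\bar v')} .
\end{equation}
To prove (\ref{sum}), note that the factors of the product in (\ref{T}) are $t_j=s_j(v)-s_j(v')$. The left side of (\ref{sum}) equals $\big[\eps+\sum_j\Omega_js_j(v)/t_j\big]\prod_jt_j$. Since $s_j(v)/t_j=(\bar f_j-\bar v')/(\bar v-\bar v')$, the bracket is $-\bar P/(\bar v-\bar v')$.

We next include the photons of the second kind. The operator (\ref{K}) is linear in them. Photon $d$ enters as an insertion of
\[
-(\bar p-e\bar A)\frac{g}{2\hat\eps}E_d+\frac g2\bar f_dE_d
\]
between two functions (\ref{G}). For the outgoing line of velocity $v'$ we have $\tilde\phi L_1=0$, so the insertion reduces to $-g(\bar v'-\bar f_d)E_d/2$. Let $X$ consist of $d$ and the photons of the first kind attached at this point. Equation (\ref{sum}) with $P=\Omega_d(f_d-v')$ gives the vertex
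\begin{equation}\label{V}
\V_X(v,v')=-\frac g2\,\Omega_d\,(\bar v'-\bar f_d)^2\,T_{X\setminus d}(v,v').
\end{equation}
It has the form of the MHV amplitude of QED \cite{OS}.

One side of the loop with $r\ge1$ such vertices $X_1,\dots,X_r$ is a chain of lines $i=0,\dots,r$, with
\[
\eps_i=\eps_{i-1}+\Omega_{X_i},\qquad p_i=p_{i-1}+K_{X_i},\qquad v_i=p_i/\eps_i,
\]
\[
h_i=\frac{\eps_i|v_i|^2}2-\sum_{j\in X_1\cup\dots\cup X_i}\frac{\Omega_j|f_j|^2}2 .
\]
Both ends of the chain are at $z=0$. The integration over the positions of its vertices gives $\int(dh/2\pi)\prod_i(h-h_i+i0\,\eps_i)^{-1}$. Apart from the factors at its two ends, the chain is therefore
\begin{equation}\label{C}
C=-\frac{i}{\eps_0\cdots\eps_r}\prod_{i=1}^r\V_{X_i}(v_{i-1},v_i)\sum_{i:\ \eps_i>0}\ \prod_{k\ne i}\frac1{h_i-h_k-i0}.
\end{equation}
It vanishes if all $\eps_i$ have the same sign. That is the case if photon $0$ is attached to an end of the chain. Hence a chain at $z<0$ must contain photon $0$ in one of its vertices.

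For $n\ge1$ we write $\M=\M_1+\M_2$. In $\M_1$ all photons of the second kind are on one side of the nucleus. In $\M_2$ they are on both sides.

In $\M_1$ one side is a chain and the other is given by (\ref{pole}). Let $a$ be the crossing that follows the chain and $b$ the crossing that precedes it. Put $\eta=p_S-\eps_Sf_l$, and write the momenta transferred by the field as $P_a+\eta$ and $P_b-\eta$, with $P_a+P_b=\Delta$. The integral over $\eta$ is
\[
\int\frac{d^2\eta}{(2\pi)^2}\,\frac{e^{-i\eta\cdot(\rho_a-\rho_b)}}{-\bar\eta}=\frac{i}{2\pi(\bar\rho_a-\bar\rho_b)} .
\]
If $a$ is the electron crossing, we are left with
\begin{equation}\label{B}
\int d^2\rho_a\,d^2\rho_b\left|\frac{\rho_b}{\rho_a}\right|^{2i\nu}
\frac{e^{-iP_a\cdot\rho_a-iP_b\cdot\rho_b}}{\bar\rho_a-\bar\rho_b}
=-\frac{8\pi^2\nu}{\Delta\,\bar P_a\bar P_b}\left|\frac{P_a}{P_b}\right|^{2i\nu}.
\end{equation}
To obtain this value, substitute $\rho_a=w\rho_b$. The integral over $\rho_b$ is
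\[
\int d^2\rho_b\,\rho_b\,e^{-i(\bar wP_a+P_b)\cdot\rho_b}=\frac{8\pi^2i}{\bar P_a|P_a|^2}\,\partial_w\delta^2(w+\bar P_b/\bar P_a).
\]
Integrating it with $|w|^{-2i\nu}/(\bar w-1)$ gives (\ref{B}). If $a$ is the positron crossing, which happens for $l=0$, the sign of $\nu$ is reversed. Let $\sigma=1$ for $l\ne0$ and $\sigma=-1$ for $l=0$. The pole, with its coefficient $ig/\omega_l$, and the two eikonal factors then combine into
\begin{equation}\label{eff}
-\frac{4\pi g\nu}{\Omega_l\,\Delta}\,\frac{F(P_a)^{\sigma}}{\bar P_a\bar P_b},\qquad
F(P)=\left|\frac{P}{\Delta-P}\right|^{2i\nu}.
\end{equation}

Let $Y_a$ and $Y_b$ be the sets of photons attached at the crossings. They contain only final photons, each of which may be emitted before or after the nucleus. We use $\eps_0$ and $p_0$ as the integration variables for all these possibilities. The required shifts are allowed, since every term falls at least as $|p_0|^{-3}$. Put
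\[
\kappa=\eps_n+\Omega_{Y_a},\qquad P_a=\kappa f_l-p_n-K_{Y_a}.
\]
For $l\ne0$, eq.~(\ref{pole}) requires $0<\kappa<\omega_l$. For $l=0$ the chain requires $\eps_n<0<\eps_0$, which implies the condition in (\ref{pole}).

Emission only lowers the energy. In both cases, therefore, the energies at the crossings have the signs required in (\ref{trace}) for every choice of attachments. We may then apply (\ref{sum}) at each crossing without restrictions. The two factors $\bar P$ cancel the denominator of (\ref{eff}), and
\begin{equation}\label{MI}
\M_1=-\frac{ig\nu}{2\pi^2\Delta}\sum\frac1{\Omega_l}\int d\eps_0\,d^2p_0\;F(P_a)^{\sigma}\,C\;T_{Y_a}(v_n,f_l)\,T_{Y_b}(f_l,v_0).
\end{equation}
The sum runs over the ordered partitions of all photons into $\{l\}$, $X_1,\dots,X_n$, $Y_a$, $Y_b$. Each $X_i$ contains exactly one photon of the second kind. The sets $Y_{a,b}$ may be empty and do not contain $0$. The range of $\eps_0$ is the one just stated.

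In $\M_2$ there is a chain $C$ with $r$ vertices at $z<0$ and a chain $C'$ with $n-r$ vertices at $z>0$, where $1\le r\le n-1$. The variables of the second chain are primed:
\[
\eps'_0=\eps_r+\Omega_{Y_a},\qquad p'_0=p_r+K_{Y_a}+P_a .
\]
This chain requires $\eps'_{n-r}<0<\eps'_0$, which again fixes the signs at both crossings. The Fourier transform of $U$ is
\[
4\pi i\nu\,4^{-i\nu}\,\frac{\Gamma(1-i\nu)}{\Gamma(1+i\nu)}\,|P|^{2i\nu-2},
\]
and the gamma functions cancel against those from $U^{-1}$. Applying (\ref{sum}) twice, we find
\begin{equation}\label{MII}
\M_2=\frac{i\nu^2}{2\pi^3}\sum\int d\eps_0\,d^2p_0\,d^2P_a\,\frac{F(P_a)}{P_aP_b}\;C\,C'\;T_{Y_a}(v_r,v'_0)\,T_{Y_b}(v'_{n-r},v_0).
\end{equation}
The sum runs over $r$ and over the ordered partitions into $X_1,\dots,X_n,Y_a,Y_b$ with $0\in X_1\cup\dots\cup X_r$. If $Y_a$ or $Y_b$ is empty, the singularity $|P|^{-2\pm2i\nu}$ is understood as $|P|^{-2\pm2i\nu+0}$, as in the Fourier transform of $U^{\pm1}$.

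Equations (\ref{furry}), (\ref{MI}) and (\ref{MII}) give all amplitudes with $n\ge1$. In both integrals the phase $F^{\pm1}$ multiplies a rational function of the transverse momenta that is independent of $Z$.

For $n=1$ the term $\M_2$ is absent. Drop the index $0$ of the chain and replace the index $1$ by a prime. The denominator in (\ref{C}) is then $(|\eps\eps'||v-v'|^2-\mu_X^2-i0)/2|\Omega_X|$, where
\[
\mu_X^2=\sum_{i<j\in X}\Omega_i\Omega_j|f_i-f_j|^2 .
\]
We arrive at
\begin{align}\label{one}
M={}&\frac{g^2\nu\,\Omega_d}{2\pi^2\Delta}\sum\frac{\Omega_X}{\omega_l}\int\frac{d\eps\,d^2p}{|\eps\eps'|}\,
\big[F(P_a)^\sigma+(-1)^NF(P_a)^{-\sigma}\big]\nonumber\\
&\times\frac{(\bar v'-\bar f_d)^2\;T_{X\setminus d}(v,v')\,T_{Y_a}(v',f_l)\,T_{Y_b}(f_l,v)}{|\eps\eps'||v-v'|^2-\mu_X^2-i0}.
\end{align}
For $d=0$ this is the amplitude in which all $N$ photons keep the initial helicity. For $d\ne0$ exactly one of them keeps it. On a circle $|P_a/P_b|={\rm const}$ the phase is constant and the angular integral can be taken by residues. Thus (\ref{one}) reduces to a two-fold integral for every $N$, as it does at $N=2$ \cite{LMS2}.

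\section{Complete helicity flip}

It remains to treat $n=0$, that is, $M=M_{+-\dots-}$. Both sides of the loop are now given by (\ref{pole}). The pole photon is $0$ at $z<0$ and some $l\ne0$ at $z>0$. Let $Y$ be the set attached at the electron crossing and $Y'$ the set attached at the positron crossing. Put $P=\kappa f_l+k_Y$ with $0<\kappa<\omega_l$.

By (\ref{sum}), the two crossings give
\[
\bar P(\bar\Delta-\bar P)\,T_Y(0,f_l)\,T_{Y'}(f_l,0)
=-(-1)^{|Y|}\,\bar P(\bar\Delta-\bar P)\,\frac{g^{N-1}\gamma_l}{\prod_{j\ne l}\bar k_j},
\]
where
\begin{equation}\label{gamma}
\gamma_l=\frac{\bar f_l^{\,N-3}}{\prod_{j\ne l}(\bar f_l-\bar f_j)} .
\end{equation}
From here on, products and sums over photons include only the final ones. The pole of photon $0$ is $-ig/(\omega_0\bar p)$. For the pole of photon $l$ we use (\ref{eff}) with $P_a=R=P-p$. The integration over $p$ leads to the function
\begin{equation}\label{Q}
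Q(P)=\bar P(\bar\Delta-\bar P)\int\frac{d^2R\;F(R)}{(\bar P-\bar R)\,\bar R\,(\bar\Delta-\bar R)} .
\end{equation}
It is continuous and satisfies
\begin{equation}\label{Qprop}
\partial Q/\partial P=\pi F(P),\qquad Q(\Delta-P;\nu)=-Q(P;-\nu).
\end{equation}
The first relation follows from $\partial_P(1/\bar P)=\pi\delta^2(P)$ and the second from the substitution $R\to\Delta-R$.

The interchange $Y\leftrightarrow Y'$, $\kappa\to\omega_l-\kappa$, together with (\ref{Qprop}), shows that the two terms of (\ref{furry}) are equal. Since $d\bar P=\bar f_l\,d\kappa$, we obtain
\begin{equation}\label{flip}
M=-\frac{g^{N+1}\nu}{\pi^2\omega_0\,\Delta\prod\bar k_j}\sum_l\gamma_lI_l,\qquad
I_l=\sum_{Y\not\ni l}(-1)^{|Y|}\int_{k_Y}^{k_Y+k_l}Q(P)\,d\bar P .
\end{equation}
The paths are straight segments. They are the edges of the $N$-dimensional cube with vertices $k_Y$, drawn in the transverse plane.

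To evaluate $Q$, put $P=\Delta x$, $W=x/(1-x)$ and $R=\Delta w/(1+w)$. Then $F=s^{i\nu}$ with $s=|w|^2$, and
\[
Q=\frac{\Delta\,\bar W}{2i(1+\bar W)}\int_0^\infty ds\,s^{i\nu}\oint_{|w|^2=s}\frac{(w+s)\,dw}{s\,(\bar Ww-s)(1+w)^2}.
\]
The residue at $w=s/\bar W$ is $(1+\bar W)/(\bar W+s)^2$, and the residue at $w=-1$ is opposite to it. Hence
\begin{equation}\label{Qs}
Q=\pi\Delta\int_0^\infty ds\,s^{i\nu}\,\big[\theta(|W|^2-s)-\theta(s-1)\big]\frac{\bar x(1-\bar x)}{[\bar x+s(1-\bar x)]^2}.
\end{equation}

Insert this into (\ref{flip}). The substitution $s\to1/s$, $x\to1-x$ maps the region $s>1$ onto $s<1$ and replaces $s^{i\nu}$ by $(-1)^Ns^{-i\nu}$. For $s<1$ the step function excludes the disc
\[
|x-c|<\frac{\sqrt s}{1-s},\qquad c=-\frac s{1-s}.
\]
The integral along each edge is now elementary, and for every $N$
\begin{equation}\label{onefold}
M=-\frac{g^{N+1}\nu\,\bar\Delta}{\pi\omega_0\prod\bar k_j}\int_0^1ds\,\frac{s^{i\nu}+(-1)^Ns^{-i\nu}}{(1-s)^2}\sum_l\gamma_l\sum_{Y\not\ni l}(-1)^{|Y|}H_{lY}(s).
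\end{equation}
Here $H_{lY}$ is the increment of the function
\[
-\bar x+(1-2c)\ln(\bar x-c)-\frac{c(1-c)}{\bar x-c}
\]
along those parts of the segment from $k_Y/\Delta$ to $(k_Y+k_l)/\Delta$ that lie outside the disc. There are at most two such parts, and the logarithm is continued along each of them.

A further simplification appears at $N\ge3$. The numbers $\gamma_l$ are then all the residues of $y^{N-3}/\prod_j(y-\bar f_j)$, so that $\sum_l\gamma_l=0$. We may therefore replace $I_l$ by $I_l-I_N$ in (\ref{flip}). In this difference the edges join into the boundaries of parallelograms with sides $k_l$ and $k_N$. By the Stokes theorem and (\ref{Qprop}), $\oint Q\,d\bar P=-2\pi i\int F\,d^2P$ for a counterclockwise contour. Thus
\begin{align}\label{area}
M={}&\frac{2ig^{N+1}\nu}{\pi\omega_0\,\Delta\prod\bar k_j}\sum_{l=1}^{N-1}\gamma_l\,(k_l\times k_N)\nonumber\\
&\times\sum_{Y\not\ni\,l,N}(-1)^{|Y|}\int_0^1\!dt\int_0^1\!dt'\,F(k_Y+tk_l+t'k_N),\qquad N\ge3 .
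\end{align}
Write $F(R)=e^{2i\nu u}$ with $u=\ln|R/(\Delta-R)|$. By the symmetry $R\to\Delta-R$, one may replace $F$ in (\ref{area}) by $\cos2\nu u$ for even $N$ and by $i\sin2\nu u$ for odd $N$.

It follows from (\ref{area}) that {\it for $N\ge3$ the amplitude of complete helicity flip vanishes, at any $Z\alpha$, when all photon momenta lie in one plane}. This zero does not depend on the form of $U$. A different $U$ changes only the function $Q(P)$ in (\ref{flip}). For coplanar momenta the boundary of each parallelogram retraces itself, so that $I_l=I_N$.

\section{Asymptotics at small $\Delta$}

Consider (\ref{area}) at $|\Delta|\ll k$, where $k$ is the scale of the $|k_j|$, with the conditions (\ref{kin}) still satisfied. For $|R|\gg|\Delta|$ we have $u={\rm Re}(\Delta/R)+O(|\Delta/R|^2)$. The singularities of $u$ at $R=0$ and $R=\Delta$ are logarithmic. Over a region of size $k$, the integrals of
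\[
|\cos2\nu u-1|\qquad\mbox{and}\qquad|\sin2\nu u-2\nu\,{\rm Re}(\Delta/R)|
\]
are therefore $O(|\Delta|^2\ln(k/|\Delta|))$.

For even $N\ge4$ a constant drops out of the sum over $Y$, and we obtain
\[
M=O\big(|\Delta|\ln(k/|\Delta|)\big).
\]
For odd $N\ge3$ the amplitude is given, up to a remainder of the same order, by (\ref{area}) with $F(R)\to2i\nu\,{\rm Re}(\Delta/R)$. This leading term stays bounded and is exactly proportional to $(Z\alpha)^2$.

In neither case is there a pole $1/|\Delta|$. At $N=2$ such a pole is present and produces the Weizs\"acker--Williams logarithm \cite{LMS1}.

\section{Born approximation and known cases}

Expansion of (\ref{Qs}) in $\nu$ gives
\begin{equation}\label{Qexp}
\frac{Q}{\pi\Delta}=x-\bar x+i\nu\big[x\ln|x|^2+(1-x)\ln|1-x|^2\big]+O(\nu^2).
\end{equation}
The sum over $Y$ in (\ref{flip}) is a finite difference of order $N-1$. For $N\ge3$ it annihilates the linear term. Hence $M_{+-\dots-}=O(\nu^3)$ for even $N\ge4$, and this amplitude consists entirely of Coulomb corrections. This is consistent with the vanishing of the equal-helicity vacuum amplitudes with more than four photons \cite{Mah}. For odd $N\ge3$,
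\[
M_{+-\dots-}=-\frac{2ig^{N+1}\nu^2}{\pi\omega_0\,\Delta\prod\bar k_j}\sum_l\gamma_l\sum_{Y\not\ni l}(-1)^{|Y|}\int_{k_Y}^{k_Y+k_l}\!P\ln|P|^2\,d\bar P+O(\nu^4).
\]

We now compare our formulas with published results, writing $f_{ij}=f_i-f_j$. At $N=2$ the linear term of (\ref{Qexp}) gives
\[
M_{+--}=\frac{4\sqrt2\,ie^3\nu\,(f_1\times f_2)}{\pi|\Delta|^2\,\bar f_1\bar f_2\bar f_{12}} .
\]
Since ${\bf e}^*{\bf f}=\bar f/\sqrt2$, this is the Born amplitude of \cite{LMS1}, including its sign. Without the expansion, eq.~(\ref{flip}) at $N=2$ is the amplitude $M_{+--}$ in eq.~(2) of \cite{LMS2}, whose variable $q$ is our $\Delta-2R$.

At $N=1$ the substitution $s=e^{-2\tau}$ in (\ref{onefold}) gives
\[
M_{+-}=\frac{8i\alpha\nu\omega_0}{\bar\Delta^2}\int_0^\infty d\tau\,\frac{\tau\coth\tau-1}{\sinh^2\tau}\,\sin2\nu\tau .
\]
This is the Delbr\"uck amplitude in eq.~(19) of \cite{LMS4}.

To test the vertex (\ref{V}), take $N=2$, $d=0$ and $l=1$, and keep the emission of photon $2$ before and after the nucleus separate. For emission before the nucleus, let the electron and the positron reach it with positive energies $\eps_{a,b}$ and momenta $p_{a,b}=\eps_{a,b}v_{a,b}$. Then $\eps_a+\eps_b=\omega_1$ and $p_a+p_b=-k_2$. Put $D=\eps_a\eps_b|v_a-v_b|^2+\omega_0\omega_2|f_2|^2$. The three attachments of photon $2$ give
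\begin{align*}
G_{\{0,2\}}&=\frac{ig^2}{\omega_2}\left[\frac{\omega_0\omega_1\bar v_a^2}{\eps_b(\bar f_2-\bar v_a)(\bar f_2-\bar v_b)D}
+\frac1{\omega_0v_b(\bar f_2-\bar v_a)}+\frac{(\eps_b+\omega_2)^2}{\omega_0\eps_bp_a(\bar f_2-\bar v_b)}\right]\\
&=\frac{ig^2\omega_1}{\omega_0\eps_bD}\left[\omega_2+\frac{f_2\eps_b^2}{p_b}+\frac{f_2(\eps_b+\omega_2)^2}{p_a}\right].
\end{align*}
For emission after the nucleus we need only $G_{\{0\}}=ig\eps_b/(\omega_0p_a)$. We insert both expressions into (\ref{trace}), use (\ref{eff}), and interchange $a$ and $b$ where necessary. The result is
\[
M_{---}=\frac{g^3\nu}{\pi^2\omega_0\Delta}\int_0^{\omega_1}\!d\eps_a\!\int\! d^2p_a\,\frac{{\rm Re}\,F(P_a)}{\bar P_a\bar P_b}
\left[\frac{\omega_2}D+\frac{\lambda}{p_a}\Big(\frac{f_2}D+\frac1{\omega_1\omega_2\bar f_{12}}\Big)\right]+(1\leftrightarrow2),
\]
where $P_a=\eps_af_1-p_a$ and $\lambda=\eps_a^2+(\omega_0-\eps_a)^2$. After the reflection ${\bf e}\leftrightarrow{\bf e}^*$, this coincides at all $Z\alpha$ with $M_{+++}$ in eq.~(2) of \cite{LMS2}.

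\section{Cross section}

In terms of the energy fractions $x_j=\omega_j/\omega_0$, the small-angle cross section is
\begin{equation}\label{cs}
d\sigma=\pi\left|\frac M{\omega_0}\right|^2\delta\Big(1-\sum x_j\Big)\prod_{j=1}^N\frac{dx_j\,d^2k_j}{16\pi^3x_j}.
\end{equation}
A factor $1/N!$ is needed when one sums over the helicities and integrates over all photons. At fixed $x_j$ and $k_j$ our amplitudes are proportional to $\omega_0$, so (\ref{cs}) is independent of the energy for every $N$.

The first new process is $\gamma\to3\gamma$. Its amplitudes with $n=1$ are given by (\ref{one}), and those with $n=2$ by (\ref{MI}) and (\ref{MII}). For $n=0$, eq.~(\ref{area}) becomes
\begin{equation}\label{three}
M_{+---}=-\frac{256\pi\alpha^2\nu}{\omega_0\,\Delta\,\bar k_1\bar k_2\bar k_3\,\bar f_{12}}\left(\frac{S_1}{\bar f_{13}}-\frac{S_2}{\bar f_{23}}\right),
\end{equation}
\[
S_l=(k_l\times k_3)\int_0^1\!dt\int_0^1\!dt'\,\sin\left(2\nu\ln\frac{|tk_l+t'k_3|}{|\Delta-tk_l-t'k_3|}\right).
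\]
This amplitude does not vanish identically. For example, let $k_2$ be parallel to $k_3$ and much longer than $k_1$ and $k_3$, with $k_1\times k_3\ne0$. Then $S_2=0$, while the logarithm in $S_1$ is negative everywhere, so that $S_1\ne0$ at small $\nu$.

All these results refer to one electron loop and to the region (\ref{kin}). They determine the distributions of photons emitted at small angles that are still large compared with $m/\omega_j$. The total cross section for $N\ge3$ also receives contributions from $|k_j|\sim m$, which we have not calculated.

\begin{thebibliography}{99}
\bibitem{CW} H. Cheng and T.T. Wu, Phys. Rev. {\bf 182}, 1873 (1969); Phys. Rev. D {\bf 2}, 2444 (1970); {\bf 5}, 3077 (1972).
\bibitem{MS} A.I. Milstein and V.M. Strakhovenko, Phys. Lett. A {\bf 95}, 135 (1983).
\bibitem{LMS4} R.N. Lee, A.I. Milstein and V.M. Strakhovenko, hep-ph/9902221.
\bibitem{Born} Y. Shima, Phys. Rev. {\bf 142}, 944 (1966); V. Costantini, B. De Tollis and G. Pistoni, Nuovo Cimento A {\bf 2}, 733 (1971).
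\bibitem{LMS1} R.N. Lee, A.I. Milstein and V.M. Strakhovenko, JETP {\bf 85}, 1049 (1997), hep-ph/9704230.
\bibitem{LMS2} R.N. Lee, A.I. Milstein and V.M. Strakhovenko, Phys. Rev. A {\bf 57}, 2325 (1998), hep-ph/9710493.
\bibitem{LMS3} R.N. Lee, A.I. Milstein and V.M. Strakhovenko, hep-ph/9804386.
\bibitem{Exp} Sh.Zh. Akhmadaliev et al., Phys. Rev. Lett. {\bf 89}, 061802 (2002), hep-ex/0111084.
\bibitem{Rev} R.N. Lee, A.L. Maslennikov, A.I. Milstein, V.M. Strakhovenko and Yu.A. Tikhonov, Phys. Rep. {\bf 373}, 213 (2003), hep-ph/0111447.
\bibitem{Mah} G. Mahlon, Phys. Rev. D {\bf 49}, 2197 (1994).
\bibitem{ES} J.P. Edwards and C. Schubert, arXiv:2105.08173.
\bibitem{CEIR} P. Copinger, J.P. Edwards, A. Ilderton and K. Rajeev, arXiv:2405.07385.
\bibitem{IK} A. Ilderton and H. Kingham, arXiv:2409.01372.
\bibitem{BKS} J.D. Bjorken, J.B. Kogut and D.E. Soper, Phys. Rev. D {\bf 3}, 1382 (1971).
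\bibitem{Ward} R.S. Ward, Phys. Lett. A {\bf 61}, 81 (1977). For applications to amplitudes see W.A. Bardeen, Prog. Theor. Phys. Suppl. {\bf 123}, 1 (1996); T. Adamo, L. Mason and A. Sharma, arXiv:2010.14996.
\bibitem{MoS} L. Motyka and A.M. Sta\'sto, arXiv:0901.4949.
\bibitem{CSW} F. Cachazo, P. Svr\v cek and E. Witten, JHEP {\bf 09}, 006 (2004); P. Mansfield, JHEP {\bf 03}, 037 (2006).
\bibitem{OS} K.J. Ozeren and W.J. Stirling, JHEP {\bf 11}, 016 (2005), hep-th/0509063.
\end{thebibliography}

\end{document}
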